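\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FQSym}{\mathsf{FQSym}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\opa}{\mathbin{\mathfrak a}}
\newcommand{\opb}{\mathbin{\mathfrak b}}
\newcommand{\opLL}{\mathbin{{\prec}{\prec}}}
\newcommand{\opLR}{\mathbin{{\prec}{\succ}}}
\newcommand{\opRL}{\mathbin{{\succ}{\prec}}}
\newcommand{\opRR}{\mathbin{{\succ}{\succ}}}
\newcommand{\parabf}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\paraul}[1]{\smallskip\noindent\underline{#1}.}

\title{Free citelangis algebras without normal forms}
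\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of F.~Hivert and V.~Pilaud that multipermutations form free algebras over the Koszul duals of the signaletic operads, with the uncuttable multipermutations as generators. We check the universal property directly, using only the defining relations and a triangular change of basis. The same argument covers the messy and tidy algebras, in series and in parallel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\parabf{Splitting the shuffle product}
The terms of a shuffle product can be sorted according to which factor supplies certain letters. Looking at the first letter gives the dendriform algebras of J.-L.~Loday~\cite{Loday}. Looking at the first and last letters gives the quadri-algebras of M.~Aguiar and J.-L.~Loday~\cite{AguiarLoday}, and looking at the first $k$ letters gives the $k$-twistiform algebras of V.~Pilaud~\cite{Pilaud}. F.~Hivert and V.~Pilaud~\cite{HP} placed the corresponding operads among the \emph{messy citelangis operads}, defined as Koszul duals of their signaletic operads. Quadri-algebras are the \emph{parallel} case with $k=2$, and twistiform algebras are the \emph{series} case. Each of these operads has a \emph{tidy} companion, where concatenation replaces the shuffle.

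\parabf{Free citelangis algebras}
Let $\FQSym_k$ be the vector space spanned by the $k$-permutations. The main theorem of~\cite[Sect.~5]{HP} states that, for every $k\ge1$, this space is a free messy and a free tidy series $k$-citelangis algebra, generated in both cases by the $k$-permutations with no $k$-rooted cut. Likewise, $\FQSym_2$ is a free messy and a free tidy parallel $2$-citelangis algebra on the $2$-permutations with no bounded cut.

Some cases were known earlier. L.~Foissy deduced the dendriform freeness of $\FQSym_1$ from a structure theorem for bidendriform bialgebras~\cite{Foissy1}, and used Manin products to show that the permutation $12$ generates a free quadri-algebra~\cite{Foissy2}. V.~Vong gave combinatorial proofs, based on evaluation trees, for the dendriform algebra of permutations and the quadri-algebra of $2$-permutations~\cite{Vong1,Vong2}.

To our knowledge, the only proof for arbitrary $k$ is that of~\cite{HP}, which has four stages:
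\begin{enumerate}
\item[(i)] the signaletic operads are shown to be Koszul by a rewriting system;
\item[(ii)] duality gives normal forms shared by the tidy and messy citelangis operads;
\item[(iii)] an induction on syntax trees shows that tidy factorizations are unique up to the relations;
\item[(iv)] the tidy evaluation of any syntax tree is identified with the least term of its messy evaluation, which transfers freeness from the tidy to the messy algebra.
\end{enumerate}

\parabf{Gluing along cuts}
We prove the full theorem (Theorem~\ref{thm:free}) without these four stages. In degree $n$, let $V_\gamma$ be the span of the products whose left factor has degree $\gamma$. A morphism given in lower degrees has a forced value on each $V_\gamma$, and the problem is to glue these values. A $k$-permutation with two cuts $\delta<\gamma$ is the least term of a triple product, which lies in $V_\delta\cap V_\gamma$. The two forced values on it agree by one defining relation, and by triangularity nothing else needs checking. No tree with more than two nodes is involved, and the messy case does not depend on the tidy one.

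We mark the first $r$ and the last $s$ letters of a word, so that the series and parallel cases are handled together. This also covers the two-ended variant stated without proof in~\cite[Sect.~6.2.1]{HP}. The Hilbert series and the combinatorial models of the operads follow as corollaries. The Koszulity of these operads is neither used nor reproved.

The cuts, the role of the lexicographic order, and the fact that two cuts correspond to a quadratic relation all come from~\cite{HP}. Reducing a question of freeness to overlaps of leading terms is a classical idea, as in G.~Bergman's diamond lemma~\cite{Bergman}. What we add is the gluing argument of Section~\ref{subsec:free}.

\section{Preliminaries}

We work over an arbitrary field and write $[n]=\{1,\dots,n\}$. We fix integers $r,s\ge0$ with $k=r+s\ge1$. The series case is $s=0$, and the reader may keep it in mind throughout.

\subsection{Multipermutations}

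A \emph{$k$-permutation} of degree $n\ge1$ is a word on $[n]$ using each letter exactly $k$ times. These words form a basis of a space $\FQSym_k(n)$, and $\FQSym_k=\bigoplus_{n\ge1}\FQSym_k(n)$. The \emph{restriction} of a $k$-permutation to an interval $I$ is obtained by erasing the letters outside $I$ and shifting $I$ to $[|I|]$.

Let $\sigma_1,\dots,\sigma_m$ have degrees $n_1,\dots,n_m$, and divide $[n_1+\dots+n_m]$ into consecutive intervals $I_1,\dots,I_m$ of these sizes. A \emph{shifted shuffle} of $\sigma_1,\dots,\sigma_m$ is a $k$-permutation of degree $n_1+\dots+n_m$ whose restriction to each $I_j$ is $\sigma_j$. We say that its letters in $I_j$ \emph{come from} $\sigma_j$.

\begin{definition}
An element $x\in\FQSym_k(n)$ is \emph{led by} a $k$-permutation $\pi$ if $x-\pi$ is a linear combination of $k$-permutations lexicographically larger than $\pi$.
\end{definition}

By triangularity, elements led by distinct $k$-permutations are linearly independent.

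\subsection{Citelangis operads}

An \emph{operation} is a word in $\{\prec,\succ\}^k$. Its first $r$ signs form its \emph{front block} and its last $s$ signs its \emph{back block}. Two operations $\mathfrak a,\mathfrak b$ define a \emph{right tree} $x\opa(y\opb z)$ and a \emph{left tree} $(x\opb y)\opa z$, whose leaves $x,y,z$ are numbered $1,2,3$.

As in~\cite{HP}, we send $k$ cars down such a tree, $r$ front cars and then $s$ back cars. A car turns left on reading $\prec$ and right on reading $\succ$. At the root, the $i$-th car reads the $i$-th sign of $\mathfrak a$. The $j$-th front car to reach the other node reads the $j$-th sign of the front block of $\mathfrak b$, and likewise for the back cars and the back block. The leaves reached form the \emph{destination vector} $d\in[3]^k$. The tree is \emph{tidy} if the unread signs of $\mathfrak b$ are all $\prec$ in the front block and all $\succ$ in the back block. The shape and the destination vector determine all signs that are read, so each $d$ is the destination vector of exactly one tidy tree of each shape.

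\begin{definition}\label{def:cit}
For $d\in[3]^k$, let $R_d$ (resp.~$L_d$) be the set of pairs $(\mathfrak a,\mathfrak b)$ whose right (resp.~left) tree has destination vector $d$. A \emph{messy $(r,s)$-citelangis algebra} is a vector space with one bilinear product for each operation, such that
\begin{equation}\label{eq:rel}
\sum_{(\mathfrak a,\mathfrak b)\in R_d} x\opa(y\opb z)\;=\sum_{(\mathfrak a,\mathfrak b)\in L_d}(x\opb y)\opa z
\qquad\text{for all } d\in[3]^k .
\end{equation}
\emph{Tidy $(r,s)$-citelangis algebras} are defined in the same way, keeping only the tidy tree in $R_d$ and in~$L_d$.
\end{definition}

\begin{example}
For $(r,s)=(2,0)$ and $d=13$, the messy relation is
\[
x\opLR(y\opRL z)+x\opLR(y\opRR z)=(x\opLL y)\opLR z+(x\opLR y)\opLR z .
\]
The tidy relation retains the first term of each side.
\end{example}

\begin{remark}
The quadratic signaletic relations form the kernel of the linear map sending a tree to its destination vector (in the tidy case, the other trees are sent to $0$). For the Koszul pairing, which gives opposite signs to the two shapes, the orthogonal of this kernel is spanned by the relations~\eqref{eq:rel}. Thus $(r,s)=(k,0)$ gives the messy and tidy series $k$-citelangis operads of~\cite[Sect.~4.2]{HP}. The case $(r,s)=(1,1)$ gives the two parallel operads acting in~\cite[Sect.~5.1]{HP}, namely the operad of quadri-algebras and the ${\prec}{\succ}$-tidy one.
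\end{remark}

\section{Combinatorial models and actions}

\subsection{Cuts in \texorpdfstring{$k$}{k}-permutations}

The \emph{rim} of a $k$-permutation consists of its first $r$ letters, read from the left, followed by its last $s$ letters, read from the right. The remaining factor is its \emph{core}.

\begin{definition}
A \emph{cut} of a $k$-permutation $\pi$ of degree $n$ is an integer $\gamma\in[n-1]$ such that, in the core of $\pi$, all letters $\le\gamma$ precede all letters $>\gamma$. We call $\pi$ \emph{cuttable} if it has a cut, and \emph{uncuttable} otherwise.
\end{definition}

These are the $k$-rooted cuts of~\cite{HP} when $s=0$, and the bounded cuts when $r=s=1$. For instance, if $(r,s)=(2,0)$, then $131223$ has cuts $1$ and $2$, while $1221$ is uncuttable.

For $d\in[m]^k$, let $\Sh_d(\sigma_1,\dots,\sigma_m)$ be the set of shifted shuffles of $\sigma_1,\dots,\sigma_m$ in which the $i$-th letter of the rim comes from $\sigma_{d_i}$, for all $i\in[k]$. This set is nonempty, because each $\sigma_j$ has at least $k$ letters. Its elements share the same rim, and their cores are all the shuffles of the unused factors of the shifted words $\sigma_j$. Its lexicographic minimum is therefore the element whose core lists the letters coming from $\sigma_1$, then those coming from $\sigma_2$, and so on.

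\begin{lemma}\label{lem:cuts}
Fix $0=\gamma_0<\gamma_1<\dots<\gamma_m=n$. The map
\[
(d,\sigma_1,\dots,\sigma_m)\longmapsto\min\Sh_d(\sigma_1,\dots,\sigma_m),
\]
where $d\in[m]^k$ and $\sigma_j$ has degree $\gamma_j-\gamma_{j-1}$, is a bijection onto the $k$-permutations of degree $n$ that have $\gamma_1,\dots,\gamma_{m-1}$ among their cuts.
\end{lemma}

\begin{proof}
A $k$-permutation $\pi$ of degree $n$ lies in exactly one of these sets: $\sigma_j$ is its restriction to the interval $(\gamma_{j-1},\gamma_j]$, and $d$ records the intervals containing the letters of its rim. It is the minimum of this set if and only if its core visits the intervals in increasing order, that is, if and only if $\gamma_1,\dots,\gamma_{m-1}$ are cuts.
\end{proof}

\subsection{Action on permutations}

\begin{definition}\label{def:action}
For $d\in[m]^k$, let $\langle\sigma_1,\dots,\sigma_m\rangle_d$ be the sum of the elements of $\Sh_d(\sigma_1,\dots,\sigma_m)$ in the messy case, and the least of them in the tidy case. Identifying $\prec$ with $1$ and $\succ$ with $2$, we set $\sigma\opb\tau=\langle\sigma,\tau\rangle_{\mathfrak b}$ and extend bilinearly to $\FQSym_k$.
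\end{definition}

These are the products of~\cite[Sect.~5]{HP}. In both cases, $\langle\sigma_1,\dots,\sigma_m\rangle_d$ is led by $\min\Sh_d(\sigma_1,\dots,\sigma_m)$.

\begin{proposition}\label{prop:action}
Evaluated on three $k$-permutations $\rho,\sigma,\tau$, both sides of~\eqref{eq:rel} are equal to $\langle\rho,\sigma,\tau\rangle_d$. Hence the messy (resp.~tidy) products make $\FQSym_k$ a messy (resp.~tidy) $(r,s)$-citelangis algebra.
\end{proposition}

\begin{proof}
Consider the right trees in the messy case. Let $\pi$ be a shifted shuffle of $\rho,\sigma,\tau$, and let $\omega$ be its restriction to the letters coming from $\sigma$ and $\tau$. There is a unique pair $(\mathfrak a,\mathfrak b)$ with $\pi\in\Sh_{\mathfrak a}(\rho,\omega)$ and $\omega\in\Sh_{\mathfrak b}(\sigma,\tau)$. So $\pi$ appears in exactly one expression $\rho\opa(\sigma\opb\tau)$, with coefficient $1$. Among the first $r$ letters of $\pi$, the $j$-th one coming from $\omega$ is the $j$-th letter of $\omega$, so it comes from $\sigma$ or $\tau$ according to the $j$-th front sign of $\mathfrak b$. The same holds for the last $s$ letters, read from the right, and the back signs. This is the rule followed by the cars. Hence $\pi\in\Sh_d(\rho,\sigma,\tau)$ if and only if $(\mathfrak a,\mathfrak b)\in R_d$, as required.

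In the tidy case, let $(\mathfrak a,\mathfrak b)$ give the tidy right tree with destination vector $d$, and put $\omega=\sigma\opb\tau$ and $\pi=\rho\opa\omega$. We have just seen that $\pi\in\Sh_d(\rho,\sigma,\tau)$. The core of $\pi$ consists of a factor of $\rho$ followed by what is left of $\omega$. The latter is made of the letters corresponding to unread front signs of $\mathfrak b$, which come from $\sigma$; then the core of $\omega$, where $\sigma$ precedes $\tau$; and then the letters corresponding to unread back signs, which come from $\tau$. Thus $\pi=\min\Sh_d(\rho,\sigma,\tau)$.

For left trees, the same argument applies with $\omega$ formed by the letters of $\rho$ and $\sigma$. In the tidy case, the core of $\pi$ is now what is left of $\omega$, where $\rho$ precedes $\sigma$, followed by a factor of $\tau$.
\end{proof}

\subsection{Freeness}\label{subsec:free}

\begin{theorem}\label{thm:free}
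The messy and the tidy $(r,s)$-citelangis algebras $\FQSym_k$ are both free on the uncuttable $k$-permutations.
\end{theorem}

\begin{proof}
Let $C$ be an $(r,s)$-citelangis algebra of the same kind, and let $f$ be a map from the uncuttable $k$-permutations to $C$. We show, by induction on the degree, that $f$ has a unique extension to a morphism $\psi:\FQSym_k\to C$. Let $n\ge1$, and assume that $\psi$ is defined in degrees less than $n$ and preserves all products of degree less than $n$.

\paraul{The forced values}
For $\gamma\in[n-1]$, let $V_\gamma\subseteq\FQSym_k(n)$ be spanned by the products $\sigma\opb\tau$ of $k$-permutations of degrees $\gamma$ and $n-\gamma$. By Lemma~\ref{lem:cuts} with $m=2$, the triples $(\mathfrak b,\sigma,\tau)$ correspond bijectively to the $k$-permutations $\pi$ of degree $n$ with cut $\gamma$, and the product $P(\pi,\gamma)$ corresponding to $\pi$ is led by $\pi$. These products thus form a basis of $V_\gamma$. So there is a linear map $\psi_\gamma:V_\gamma\to C$ with
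\[
\psi_\gamma(x\opb y)=\psi(x)\opb\psi(y)
\qquad\text{for all $\mathfrak b$, all $x\in\FQSym_k(\gamma)$ and all $y\in\FQSym_k(n-\gamma)$.}
\]
We need a linear map $\psi$ on $\FQSym_k(n)$ that extends $f$ and all the maps $\psi_\gamma$.

Take each uncuttable $\pi$ of degree $n$, and for each cuttable $\pi$ take the product $P(\pi,\gamma)$ where $\gamma$ is its smallest cut. Every $k$-permutation of degree $n$ leads exactly one of these elements, so they form a basis of $\FQSym_k(n)$. We define $\psi$ on this basis by $f(\pi)$ and $\psi_\gamma(P(\pi,\gamma))$ respectively. No other choice is possible, which gives uniqueness.

\paraul{Gluing}
We prove that $\psi=\psi_\gamma$ on $V_\gamma$, by induction on $\gamma$. It suffices to find, for each $\pi$ with cut $\gamma$, an element $x_\pi\in V_\gamma$ led by $\pi$ such that $\psi(x_\pi)=\psi_\gamma(x_\pi)$. Indeed, these elements are linearly independent and there are $\dim V_\gamma$ of them.

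If $\gamma$ is the smallest cut of $\pi$, take $x_\pi=P(\pi,\gamma)$. Otherwise $\pi$ has a cut $\delta<\gamma$. By Lemma~\ref{lem:cuts} with $m=3$, we have $\pi=\min\Sh_d(\rho,\sigma,\tau)$ for some $d$ and some $\rho,\sigma,\tau$ of degrees $\delta$, $\gamma-\delta$ and $n-\gamma$. Take $x_\pi=\langle\rho,\sigma,\tau\rangle_d$, which is led by $\pi$. By Proposition~\ref{prop:action},
\[
x_\pi=\sum_{R_d}\rho\opa(\sigma\opb\tau)=\sum_{L_d}(\rho\opb\sigma)\opa\tau ,
\]
so $x_\pi$ belongs to both $V_\delta$ and $V_\gamma$. Therefore
\[
\psi(x_\pi)=\psi_\delta(x_\pi)
=\sum_{R_d}\psi(\rho)\opa\bigl(\psi(\sigma)\opb\psi(\tau)\bigr)
=\sum_{L_d}\bigl(\psi(\rho)\opb\psi(\sigma)\bigr)\opa\psi(\tau)
=\psi_\gamma(x_\pi).
\]
The first equality is the induction hypothesis on $\gamma$. The second and fourth hold because $\psi$ preserves the products $\sigma\opb\tau$ and $\rho\opb\sigma$, which have degree less than $n$. The third is relation~\eqref{eq:rel} in $C$.
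\end{proof}

\begin{example}
Take the messy products with $(r,s)=(2,0)$, and $\pi=131223$. The products $P(\pi,1)=11\opLR 2112$ and $P(\pi,2)=1122\opLR 11$ are both led by $\pi$, but they are different. The proof compares $\psi_1$ and $\psi_2$ on the element
\[
x_\pi=\langle 11,11,11\rangle_{13}=11\opLR(2112+2121+2211)=(1122+1212+1221)\opLR 11 .
\]
\end{example}

\subsection{Hilbert series and combinatorial models}

We now deduce from Theorem~\ref{thm:free} two descriptions of the operads given in~\cite{HP}. The first was obtained there by Koszul duality.

\begin{corollary}\label{cor:hilbert}
The Hilbert series $H(t)$ of the messy or tidy $(r,s)$-citelangis operad is the compositional inverse of $G(t)=\sum_{m\ge1}(-1)^{m-1}m^k\,t^m$.
\end{corollary}

\begin{proof}
Let $F(t)$ and $U(t)$ count by degree all $k$-permutations and the uncuttable ones. By Lemma~\ref{lem:cuts}, the series $m^kF^m$ counts the $k$-permutations with $m-1$ distinguished cuts, so $U=G(F)$ by inclusion--exclusion. Theorem~\ref{thm:free} gives $F=H(U)$. Thus $F=H(G(F))$, and $F=t+\cdots$ is invertible for composition.
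\end{proof}

Following~\cite{HP}, call a $k$-permutation \emph{fully cuttable} if its restrictions to all intervals of size at least $2$ are cuttable.

\begin{corollary}
In the messy and tidy cases, the $k$-permutation $1\cdots1$ generates a free subalgebra of $\FQSym_k$. This subalgebra has a basis with one element led by each fully cuttable $k$-permutation.
\end{corollary}

\begin{proof}
The subalgebra is free because $1\cdots1$ is uncuttable. In the tidy case, it has as a basis the $k$-permutations obtained from $1\cdots1$ by iterated products. We check by induction on the degree that these are the fully cuttable ones. A fully cuttable $\pi$ of degree at least $2$ is, by Lemma~\ref{lem:cuts}, a product of two of its restrictions, and these are fully cuttable. Conversely, let $\pi=\sigma\opb\tau$ with $\sigma,\tau$ fully cuttable, and let $\gamma$ be the degree of $\sigma$. The restriction of $\pi$ to an interval on one side of $\gamma$ is a restriction of $\sigma$ or $\tau$. The restriction to an interval containing $\gamma$ and $\gamma+1$ inherits the cut $\gamma$, since up to shifting its core is a subword of the core of $\pi$.

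In the messy case, if $x$ and $y$ are led by $\sigma$ and $\tau$, then $x\opb y$ is led by $\min\Sh_{\mathfrak b}(\sigma,\tau)$. Indeed, replacing a factor of a shifted shuffle by a smaller one, in the same positions, makes the shuffle smaller. So each iterated messy product is led by the corresponding tidy product. Choosing one for each fully cuttable $k$-permutation gives an independent family, which is a basis because the messy and tidy dimensions agree by Corollary~\ref{cor:hilbert}.
\end{proof}

\section{Open questions}

The proof of Theorem~\ref{thm:free} relies only on Lemma~\ref{lem:cuts} for $m=2,3$ and on Proposition~\ref{prop:action}. In~\cite[Sect.~7.3]{HP}, it is proposed to extend the theory to $k$-tridendriform operads acting on packed words, where a combinatorial proof of freeness is known for $k=1$~\cite{Vong2}. Do these two statements have analogues for quasi-shuffles when $k\ge2$?

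\end{document}
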